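# Which Tokunaga laws are time invariant?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovchegov and Zaliapin proved that a geometric branching process is time invariant exactly when its order parameter is $1/2$ and its Tokunaga coefficients are $T_k=ac^{k-1}$ with $a=c-1$. They asked how to account for the values $a\ne c-1$ observed in nature. We determine the possible pairs among all self-similar random binary trees: for $a>0$, a time-invariant tree with $T_k=ac^{k-1}$ exists if and only if $c>1$. We also extend their theorem to random environments that are i.i.d. across prunings. There, invariance of the tree law is equivalent to a martingale condition, and the possible pairs are exactly those with $a\le c-1$. Finally, we show that independence of branches forces $a=c-1$ without any geometric assumption.

## 1. Definitions and known results

### Trees

Trees are finite, rooted and unordered, and each vertex has zero or two children. We omit the stem edge used in [KZ18]. The one-vertex tree is $\bullet$, and $(t',t'')$ is the tree with principal subtrees $t',t''$.

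Leaves have *order* 1. A vertex of order $j\ge2$ is either *terminal*, with two children of order $j-1$, or an *$(i,j)$-junction*, with children of orders $i<j$ and $j$. The order of a tree is that of its root.

A *branch* is a maximal path of vertices of equal order. Its *word* lists the orders $i$ of the side branches at its junctions, starting from the root end. The subtree descending from its first vertex is a *complete subtree*. We write $N_j$ for the number of branches of order $j$, and $N_{ij}$ for the number of $(i,j)$-junctions.

*Horton pruning* $\mathcal R$ removes the leaves and then suppresses vertices with one child. It deletes the letter 1 from every word and lowers all orders by one.

### Laws

For a law $\mu$ on trees, let $\pi_K$ be the probability of order $K$. Let $\mu_K$ and $E_K$ be the law and expectation conditioned on order $K$. We use the definitions of [KZ16, KZ19].

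- $\mu$ is *prune invariant* if $\mu(\mathcal R^{-1}t)=(1-p)\mu(t)$ for all $t$, where $p=\mu(\bullet)\in(0,1)$. Equivalently, $\pi_K=p(1-p)^{K-1}$ and $\mathcal R$ maps $\mu_{K+1}$ to $\mu_K$.
- $\mu$ is *coordinated* if, for $k<K$, a uniformly chosen complete subtree of order $k$ of a $\mu_K$-tree has law $\mu_k$.
- $\mu$ is *self-similar with Tokunaga sequence $(T_k)$* if it is prune invariant, coordinated, and
$$E_KN_{ij}=T_{j-i}\,E_KN_j<\infty\qquad(i<j\le K).$$

Thus we require both the distributional and the mean self-similarity of [KZ19]. Put $S_k=1+T_1+\dots+T_k$, with $S_0=1$.

Let $x_j(s)$ be the expected number of vertices of order $j$ at depth $s$. As in [KZ18], $\mu$ is **time invariant** if $x(s)=\pi$ for all $s\ge0$.

We also use a stronger property. Let $Q(t,t')$ be the number of principal subtrees of $t$ equal to $t'$. Call $\mu$ **stationary** if $\mu Q=\mu$. These are the fringe distributions of Aldous [A]. Under a stationary law, the expected number of copies of $t$ rooted at any given depth is $\mu(t)$, so stationary laws are time invariant. A stationary law is *ergodic* if it is an extreme point of the set of stationary laws.

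### The geometric branching process

For a nonnegative array $\tau=(\tau_{ij})_{1\le i<j}$, put
$$\sigma_{ij}=1+\sum_{l=i}^{j-1}\tau_{lj}\qquad(i\le j).$$
Define a law $M_K^\tau$ as follows. The root has order $K$. Independently, each vertex of order $j\ge2$ is terminal with probability $1/\sigma_{1j}$, and is an $(i,j)$-junction with probability $\tau_{ij}/\sigma_{1j}$. The tree is a.s. finite, by induction on $K$. This is the ramification-matrix model of [VEJA].

The *geometric branching process* has law $\sum_Kp(1-p)^{K-1}M_K^\tau$ with $\tau_{ij}=T_{j-i}$. For this process $\mu Q=\sum_k x_k(1)\mu_k$, so time invariance and stationarity coincide.

### Previous results

**Theorem** (Kovchegov–Zaliapin [KZ18, Thm. 2]; also in [KZ20]). *A geometric branching process is time invariant if and only if $p=1/2$ and $T_k=(c-1)c^{k-1}$ for some $c\ge1$.*

To my knowledge, this is the strongest previous result on the question. The case $c=2$ is the critical binary Galton–Watson tree [BWW]. The same sequences arise from identically distributed link lengths in the model of [KZF]. The continuous-time invariance of [KZ19] is a different condition, since time there is measured by order-dependent edge lengths. Non-binary prune-invariant Galton–Watson trees have $T_k=ac^{k-1}$ for $k\ge2$, along a single curve of pairs $(a,c)$ [KZ21].

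River networks give $a\approx1.1$ and $c\approx2.6$. The paper [KZ18] poses the open problem of either justifying the Tokunaga law with $a\ne c-1$ or explaining the apparent deviation from time invariance.

## 2. New results

**Theorem 1 (exact range).** *Let $a,c>0$. A time-invariant self-similar law with $T_k=ac^{k-1}$ exists if and only if $c>1$, and it can then be chosen stationary. More generally:*

*(a) If $T_1>0$ and, for some $c>1$, $T_{k+1}\ge cT_k$ for all $k$, then some stationary self-similar law has Tokunaga sequence $(T_k)$.*

*(b) If a time-invariant self-similar law has $T\not\equiv0$, then $T_1>0$ and $\liminf_k S_k^{1/k}>1$.*

So $a\ne c-1$ requires no deviation from time invariance.

For the next result, let $U=(U_1,U_2,\dots)$ be a random sequence in $(0,1]$ with $E[1/U_k]<\infty$. Take independent copies $U^{(1)},U^{(2)},\dots$ and set
$$\sigma_{ij}=\prod_{l=i}^{j-1}\frac1{U^{(l)}_{j-l}},\qquad \tau_{ij}=\sigma_{ij}-\sigma_{i+1,j},\qquad \mu^{U,p}=\sum_Kp(1-p)^{K-1}E[M_K^\tau].$$
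Here $U^{(i)}_{j-i}$ is the probability that a vertex of order $j$ survives the $i$-th pruning, given that it survived the earlier ones. Deterministic sequences $U_k=S_{k-1}/S_k$ give exactly the geometric branching processes.

**Theorem 2 (martingale criterion).** *The law $\mu^{U,p}$ is self-similar. It is stationary if and only if $p=1/2$ and $U$ is a martingale.*

*The nonzero Tokunaga sequences of these stationary laws are exactly those with $T_1>0$ and $S_k^2\le S_{k-1}S_{k+1}$ for all $k\ge1$. In particular, $T_k=ac^{k-1}$ with $a,c>0$ occurs if and only if $a\le c-1$.*

A deterministic martingale is constant, so the Kovchegov–Zaliapin theorem is the deterministic case of Theorem 2. The river values quoted above satisfy $a<c-1$.

The last theorem gives general conditions that do force $a=c-1$. Let $y_j(s)$ be the expected number of branches of order $j$ starting at depth $s$. Let $P_j$ be the law of the word of the root branch under $\mu_j$. Call $\mu$ *depth homogeneous* if the expected number of order-$j$ branches that start at depth $s$ and have word $\omega$ is always $y_j(s)P_j(\omega)$. This holds whenever branches draw their words independently from arbitrary laws $P_j$.

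**Theorem 3 (rigidity).** *Let $\mu$ be prune invariant.*

*(a) Suppose $\mu$ is depth homogeneous, $T_k:=E_{k+1}N_{1,k+1}<\infty$ for all $k$, and $\frac1n\sum_{s<n}x(s)\to\pi$ in $\ell^1$. Then $p=1/2$ and $T_k=(c-1)c^{k-1}$ for some $c\ge1$.*

*(b) Suppose $\mu$ is stationary and ergodic. Then $p=1/2$, and there is $c\ge1$ such that at every depth the expected number of terminal vertices of order $j$ is $2^{-j}c^{1-j}$, and the expected number of $(i,j)$-junctions is $(c-1)c^{j-i-1}$ times as large.*

Part (b) assumes no independence, coordination or Toeplitz property. Its Tokunaga ratios are taken at fixed depth rather than at fixed tree order.

The trees in Theorems 1 and 2 satisfy the Tokunaga law in the standard sense, as a ratio of expectations. Their branches are dependent through a shared environment. By Theorem 3(a), some dependence is unavoidable when $a\ne c-1$.

## 3. Two tools

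The first tool is a case of Shanbhag's lemma [S], a result of Choquet–Deny type. We include a proof.

**Lemma 4.** *Let $w_d\ge0$ and $w_1>0$. If a positive sequence satisfies $f_k=\sum_{d\ge1}w_df_{k+d}$ for all $k\ge0$, then $f_k=f_0r^k$, where $r$ is the unique positive root of $\sum_dw_dr^d=1$.*

*Proof.* Let $r=\sup_kf_{k+1}/f_k\le1/w_1$. The sequence $g_k=rf_k-f_{k+1}\ge0$ solves the same equation, so $g_{k+d}\le w_1^{-d}g_k$. Choose $k_n$ with $g_{k_n}/f_{k_n}\to0$. Induction on $d$ gives $f_{k_n+d}/f_{k_n}\to r^d$, and Fatou's lemma gives $\sum_dw_dr^d\le1$. Hence, for every $k$,
$$1=\sum_dw_d\frac{f_{k+d}}{f_k}\le\sum_dw_dr^d\le1.$$
Equality in the term $d=1$ gives $f_{k+1}=rf_k$. ∎

Call a random nonnegative array $\tau$ an *environment* if:

- **(E1)** the shifted array $\tau^+=(\tau_{i+1,j+1})$ has the law of $\tau$, and $T_k:=E\tau_{1,k+1}<\infty$;
- **(E2)** for each $j$, the family $(\tau_{lm})_{j\le l<m}$ is independent of the $\sigma$-field $\mathcal F_j$ generated by $(\tau_{lm})_{l<m\le j}$.

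Put $W_{KJ}=\sigma_{KJ}/\sigma_{1J}\in(0,1]$ for $K\le J$. The criterion below is a conditional version of [KZ18, Lemma 1].

**Proposition 5.** *Let $\tau$ be an environment and $\pi_K=p(1-p)^{K-1}$. Then $\mu=\sum_K\pi_KE[M_K^\tau]$ is self-similar with Tokunaga sequence $(T_k)$. It is stationary if and only if $p=1/2$ and*
$$W_{KK}=\sum_{d\ge1}2^{-d}\,E[W_{K,K+d}\mid\mathcal F_K]\quad\text{a.s. for all }K.\tag{1}$$

*Proof.* **Self-similarity.** Given $\tau$, the words of different branches are independent. An order-$j$ word consists of i.i.d. draws from $\{1,\dots,j-1,\text{stop}\}$ with weights $\tau_{1j},\dots,\tau_{j-1,j},1$, up to the first stop. Deleting the letter 1 leaves the same scheme with the remaining weights. So $\mathcal R$ maps $M^\tau_{K+1}$ to $M_K^{\tau^+}$, and (E1) gives prune invariance.

Given $\tau$ and the words of all branches of order greater than $k$, the number $N_k$ is determined, and the complete subtrees of order $k$ are i.i.d. with law $M_k^\tau$. The order of the tree is independent of $\tau$, so averaging gives coordination.

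An order-$j$ word contains the letter $i$ on average $\tau_{ij}$ times. Let $n_j$ be the mean of $N_j$ under $M_K^\tau$. Then the mean of $N_{ij}$ is $\tau_{ij}n_j$, and
$$n_K=1,\qquad n_j=2n_{j+1}+\sum_{l=j+1}^K\tau_{jl}n_l.$$
So $n_j$ is a function of $(\tau_{lm})_{j\le l<m}$, and by (E2) it is independent of $\tau_{ij}$. Downward induction gives $En_j<\infty$, and $E_KN_{ij}=T_{j-i}E_KN_j$ follows.

**Sufficiency of (1).** Given $\tau$, the expected number of children of the root that have order $K$ is
$$X_K=\pi_K(1-W_{KK})+2\pi_{K+1}W_{K+1,K+1}+\sum_{J>K}\pi_J(W_{KJ}-W_{K+1,J}).$$
Each of them carries a subtree with law $M_K^\tau$. Put
$$\Delta_K=\pi_KW_{KK}-\sum_{J>K}\pi_JW_{KJ}.$$
Then $X_K-\pi_K=\Delta_{K+1}-\Delta_K$. For $t$ of order $K$, therefore,
$$\mu Q(t)-\mu(t)=E\big[(\Delta_{K+1}-\Delta_K)M_K^\tau(t)\big].\tag{2}$$
Since $\Delta_1=2p-1$, the stated conditions say exactly that $\bar\Delta_K:=E[\Delta_K\mid\mathcal F_K]$ vanishes for all $K$. As $M_K^\tau(t)$ is $\mathcal F_K$-measurable, they make (2) vanish.

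**Necessity of (1).** We first show that a bounded $\mathcal F_K$-measurable $Z$ vanishes a.s. if $E[ZM_K^\tau(t)]=0$ for every $t$ of order $K$.

Let $\rho_i>0$ be the $M_i^\tau$-probability of the perfect tree, so that $\rho_1=1$ and $\rho_i=\rho_{i-1}^2/\sigma_{1i}$. Put $\eta_{ij}=\rho_i\tau_{ij}/\sigma_{1j}\in[0,1]$ for $i<j\le K$. Given integers $m_{ij}\ge0$, take the perfect tree of order $K$. For each $i<j$, insert into an order-$j$ branch $m_{ij}$ junctions carrying perfect side trees of order $i$. The resulting tree has probability $C\rho_K\prod\eta_{ij}^{m_{ij}}$, where $C>0$ does not depend on $\tau$.

Thus $Z\rho_K$ is orthogonal to every polynomial in $\eta$. The Weierstrass theorem gives $E[Z\rho_K\mid\eta]=0$. Moreover, $\eta$ generates $\mathcal F_K$. Indeed, once the columns of $\tau$ before the $j$-th are known, $\eta$ determines all $\tau_{ij}/\sigma_{1j}$, hence $1/\sigma_{1j}=1-\sum_i\tau_{ij}/\sigma_{1j}$, hence column $j$. So $Z=0$.

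If $\mu$ is stationary, apply this to $Z=E[\Delta_{K+1}-\Delta_K\mid\mathcal F_K]$, using (2). It follows that $(\bar\Delta_K)$ is a martingale. Since $|\bar\Delta_K|\le\sum_{J\ge K}\pi_J\to0$, this martingale is identically zero. ∎

## 4. Proof of Theorem 1

Part (a) covers $T_k=ac^{k-1}$ with $c>1$. If $c\le1$, then $S_k\le1+ak$, which part (b) excludes. It remains to prove (a) and (b).

### 4.1. Environments built from subordinators

Let $G$ be a subordinator with $G(1)>0$ a.s. We use the classical identity
$$E[G(x)/G(y)]=x/y\qquad(1\le x\le y).\tag{3}$$
For rational $x/y$ it follows from exchangeability of the increments over equal subintervals of $[0,y]$. The general case follows by monotonicity in $x$.

Let $\xi=(A,G_0,G_1,\dots)$, where the $G_k$ are independent copies of $G$, and the random variable $A\ge0$ *may depend on them in any way*. Take i.i.d. copies $\xi_j=(A_j,G_{j,0},G_{j,1},\dots)$ for $j\ge1$, and define
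$$\tau_{j,j+1}=A_j,\qquad \tau_{i,j+1}=\frac{1+A_j}{G_{j,0}(1)}\,G_{j,j-i}(\tau_{ij})\quad(i<j).\tag{4}$$
Then $\tau_{ij}$ is a function of $\xi_i,\dots,\xi_{j-1}$, and the function depends only on $j-i$. So $\tau$ is an environment whenever its means are finite.

For $K\le J$, summing (4) gives
$$\sigma_{K,J+1}=\frac{1+A_J}{G_{J,0}(1)}\,\Sigma_K,\qquad \Sigma_K=G_{J,0}(1)+\sum_{l=K}^{J-1}G_{J,J-l}(\tau_{lJ}).$$
The prefactor cancels in $W_{K,J+1}=\Sigma_K/\Sigma_1$. Given $\mathcal F_J$, the pair $(\Sigma_K,\Sigma_1)$ has the law of $(G(\sigma_{KJ}),G(\sigma_{1J}))$. By (3),
$$E[W_{K,J+1}\mid\mathcal F_J]=W_{KJ}.$$
Hence (1) holds for every choice of $A$. By Proposition 5 with $p=1/2$, it remains to arrange that $E\tau_{1,k+1}=T_k$.

### 4.2. An explicit choice for $T_k=ac^{k-1}$

If $A$ is a function of $G_0(1)$, then (4) gives $E\tau_{1,k+1}=ac^{k-1}$ with
$$a=EA,\qquad c=E[G(1)]\;E\!\left[\frac{1+A}{G_0(1)}\right].$$
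So every such choice with finite means produces an exact two-parameter Tokunaga law.

Given $a>0$ and $c>1$, fix $\theta>c/(c-1)$. Let $G$ be the gamma subordinator for which $G(x)$ has shape $\theta x$ and scale 1. Put $A=a\,G_0(1)^r/E[G_0(1)^r]$ with $r>1-\theta$. The required equation is
$$c=\frac{\theta}{\theta-1}+\frac{a\theta}{\theta+r-1}.$$
It has a solution $r$, because $\theta/(\theta-1)<c$.

### 4.3. General sequences: part (a)

Choose $\varepsilon>0$ and $m>1$ with $(1+\varepsilon)(1+T_1/m)\le c$. Let $G(x)$ be $x$ plus a compound Poisson process with Lévy measure $\varepsilon y^{-3}dy$ on $[1,\infty)$. Then $G(1)\ge1$ and $EG(x)=(1+\varepsilon)x$.

Let $h_k\ge1$ be parameters to be chosen. For $k\ge1$, obtain $\tilde G_k$ from $G_k$ by replacing its process of jumps larger than $h_k$ with an independent copy. Set
$$B_k=\frac{\tilde G_k(1)}{1+\varepsilon},\qquad D=\frac{\mathbf 1\{G_0(1)>m\}}{P(G_0(1)>m)},\qquad A=T_1D\sum_{k\ge1}2^{-k}B_k.$$
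Then $EB_k=1$ and $EA=T_1$. The processes $G_k$ and $\tilde G_k$ share only their jumps of size at most $h_k$. Since $\int_1^{h}y^2\,\varepsilon y^{-3}dy=\varepsilon\log h$,
$$E[B_kG_k(x)]=(1+\varepsilon)x+\frac{\varepsilon\log h_k}{1+\varepsilon}\min(x,1).$$
For $l\ne k$, $B_l$ is independent of $G_k$, and $G_0$ is independent of all the pairs $(G_l,B_l)$ with $l\ge1$. Thus (4) gives
$$E\tau_{1,k+2}=c_0\,E\tau_{1,k+1}+\kappa\,2^{-k}\log h_k\;E\min(\tau_{1,k+1},1),\tag{5}$$
where
$$c_0=(1+\varepsilon)E\frac{1+T_1D}{G_0(1)}\le(1+\varepsilon)\Big(1+\frac{T_1}m\Big)\le c,\qquad \kappa=\frac{\varepsilon T_1}{1+\varepsilon}E\frac{D}{G_0(1)}>0.$$

The law of $\tau_{1,k+1}$ depends only on the joint law of $(A,G_0,\dots,G_{k-1})$. That joint law depends only on $h_1,\dots,h_{k-1}$, because the marginal law of $B_l$ does not depend on $h_l$. We can therefore choose the parameters one at a time.

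We have $E\tau_{12}=T_1$. Suppose $h_1,\dots,h_{k-1}$ give $E\tau_{1,k+1}=T_k>0$. Then the coefficient of $\log h_k$ in (5) is positive, and $c_0T_k\le T_{k+1}$. So some $h_k\ge1$ gives $E\tau_{1,k+2}=T_{k+1}$. This proves (a).

### 4.4. Necessity: part (b)

Since $\sum_jx_j(1)=2(1-p)$, time invariance gives $\pi_K=2^{-K}$.

Suppose $T_1=0$. We show by induction on $i$ that the root is a.s. not an $(i,j)$-junction for any $j$. By the induction hypothesis and $E_{i+1}N_{i,i+1}=0$, a root of order $i+1$ is a.s. terminal. Such roots contribute $2\pi_{i+1}=\pi_i$ to $x_i(1)=\pi_i$. Hence $(i,j)$-junctions contribute nothing, which completes the induction. The root branch is then a single vertex, so $T\equiv0$.

We may therefore assume $T_1>0$. Under $\mu_2$ we have $N_1\ge2$ and $E_2N_1=2+T_1$, so
$$\gamma:=E_2\log(N_1/2)\in(0,\infty).$$

Fix $K\ge2$ and sample $t_K$ from $\mu_K$. For $k=K,\dots,2$, choose $t_{k-1}$ uniformly among the complete subtrees of order $k-1$ of $t_k$. By coordination, $t_k$ has law $\mu_k$. The procedure ends at a leaf $v$ of $t_K$, and distinct choices lead to distinct leaves. Given $t_K$, the leaf $v$ is reached with probability $1/\Phi$, where
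$$\Phi=\prod_{k=2}^KN_{k-1}(t_k).$$
Since $N_{k-1}(t_k)=N_1(\mathcal R^{k-2}t_k)$, prune invariance gives $E\log\Phi=(K-1)(\log2+\gamma)$.

The subtree $t_{k-1}$ is attached to the root branch of $t_k$, which has $S_{k-1}$ vertices on average. So the depth $|v|$ has mean at most $H:=S_1+\dots+S_{K-1}$. Jensen's inequality gives
$$\pi_K\,E\big[\Phi e^{-|v|/H}\big]\ge\tfrac12\,e^{\gamma(K-1)-1}.$$

On the other hand, $E[\Phi e^{-|v|/H}\mid t_K]$ is the sum of $e^{-|u|/H}$ over the leaves $u$ that the procedure can reach. By time invariance,
$$\pi_K\,E\big[\Phi e^{-|v|/H}\big]\le\sum_{s\ge0}x_1(s)e^{-s/H}=\frac{1/2}{1-e^{-1/H}}\le\frac{1+H}2.$$
Therefore $KS_{K-1}\ge1+H\ge e^{\gamma(K-1)-1}$, and $\liminf_k S_k^{1/k}\ge e^\gamma>1$. ∎

## 5. Proof of Theorem 2

The $\sigma$-field $\mathcal F_K$ is generated by the variables $U^{(l)}_n$ with $l+n\le K$. The entries $\tau_{lm}$ with $l\ge K$ depend only on $U^{(K)},U^{(K+1)},\dots$. So $\tau$ is an environment, and $\mu^{U,p}$ is self-similar by Proposition 5. Moreover,
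$$S_k=E\sigma_{1,k+1}=\prod_{n=1}^kE[1/U_n],\qquad W_{KJ}=\prod_{l=1}^{K-1}U^{(l)}_{J-l}.$$

**The criterion.** If $U$ is a martingale, independence of the copies gives $E[W_{KJ}\mid\mathcal F_K]=W_{KK}$. So (1) holds, and $\mu^{U,1/2}$ is stationary.

Conversely, suppose $\mu^{U,p}$ is stationary. Then $p=1/2$ and (1) holds. Put $f_k=\prod_{n\le k}EU_n$, with $f_0=1$. Taking expectations in (1) with $K=k+1$ gives
$$f_k=\sum_{d\ge1}\frac{2^{-d}}{f_d}\,f_{k+d}\qquad(k\ge0).$$
By Lemma 4, $EU_n$ equals a constant $r>0$.

Now condition (1), with $K=k+1$, on $U^{(1)}_1,\dots,U^{(1)}_k$ only. The other copies contribute the factor $r^{k-1}$ to each side. Hence
$$U_k=E[\bar U_k\mid U_1,\dots,U_k],\qquad \bar U_k:=\sum_{d\ge1}2^{-d}U_{k+d}.$$
Since $\bar U_k=\frac12(U_{k+1}+\bar U_{k+1})$, the same identity at $k+1$ yields $U_k=E[U_{k+1}\mid U_1,\dots,U_k]$.

**The sequences.** Let $c_k=S_k/S_{k-1}=E[1/U_k]$. If $U$ is a martingale, Jensen's inequality shows that $c_k$ is nondecreasing, which means $S_k^2\le S_{k-1}S_{k+1}$. If also $T_1=0$, then $U_1=1$, so all $U_k=1$ and $T\equiv0$.

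Conversely, let $1<c_1\le c_2\le\cdots$, and put $U_1=1/c_1$. If $c_{k+1}=c_k$, put $U_{k+1}=U_k$. Otherwise let
$$\alpha=\frac{c_{k+1}-1}{c_{k+1}-c_k}>1.$$
Given the past, with $U_k=u\in(0,1)$, draw $U_{k+1}$ from $\mathrm{Beta}(\alpha,\alpha(1-u)/u)$. This law has mean $u$, and its reciprocal has mean $(\alpha/u-1)/(\alpha-1)$. So $U$ is a martingale, and inductively
$$E[1/U_{k+1}]=\frac{\alpha c_k-1}{\alpha-1}=c_{k+1}.$$

Finally, $T_k=ac^{k-1}$ gives $S_k=cS_{k-1}+1+a-c$, so
$$c_k=c+\frac{1+a-c}{S_{k-1}}.$$
As $S_k$ is strictly increasing, $c_k$ is nondecreasing exactly when $a\le c-1$. ∎

## 6. Proof of Theorem 3

### Part (a)

Every non-leaf has two children, so $\|x(s+1)\|_1=2(\|x(s)\|_1-x_1(s))$. Taking Cesàro limits gives $1=2(1-p)$.

Let $L$ be the number of vertices of the root branch, and $\omega_1\cdots\omega_{L-1}$ its word. For $0<z<1$, define
$$\Lambda_j=E_j\sum_{n=0}^{L-1}z^n,\qquad F_j=E_jz^L,\qquad \Gamma_{ij}=E_j\sum_{n=1}^{L-1}z^n\mathbf 1\{\omega_n=i\}.$$
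Then $0\le\Gamma_{ij}\le\Lambda_j$. Prune invariance gives $E_jN_{ij}=T_{j-i}$. So, as $z\uparrow1$,
$$\Lambda_j\to S_{j-1},\qquad F_j\to1,\qquad\Gamma_{ij}\to T_{j-i}.$$

Put $Y_j=\sum_sy_j(s)z^s$ and $\bar x_j=(1-z)\sum_sx_j(s)z^s$. Count vertices by the branch containing them, and count branches by their parent branch. Depth homogeneity gives
$$\bar x_j=(1-z)Y_j\Lambda_j,\qquad Y_i=\pi_i+2Y_{i+1}F_{i+1}+\sum_{j>i}Y_j\Gamma_{ij}.$$
Consequently,
$$\frac{\bar x_i}{\Lambda_i}=(1-z)\pi_i+2\bar x_{i+1}\frac{F_{i+1}}{\Lambda_{i+1}}+\sum_{j>i}\bar x_j\frac{\Gamma_{ij}}{\Lambda_j}.$$
Cesàro convergence implies Abel convergence, so $\bar x\to\pi$ in $\ell^1$ as $z\uparrow1$. Since $\Gamma_{ij}/\Lambda_j\le1$, we may pass to the limit in the sum. The positive numbers $b_j=\pi_j/S_{j-1}$ therefore satisfy
$$b_i=2b_{i+1}+\sum_{d\ge1}T_d\,b_{i+d}.\tag{6}$$
By Lemma 4, $(b_j)$ is geometric. So is $(\pi_j)$, and hence $S_k=c^k$ for some $c$. Monotonicity of $S_k$ gives $c\ge1$, and $T_k=(c-1)c^{k-1}$. ∎

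### Part (b)

Again $p=1/2$. Let $V$ be the set of trees whose root survives pruning. It consists of $(\bullet,\bullet)$ and the trees $(t',t'')$ with $t',t''\ne\bullet$. For a finite measure $\nu$, define
$$\Pi\nu(u)=\nu\{t\in V:\mathcal Rt=u\}.$$

We claim that $(\Pi\mu)Q=\Pi\mu$. Fix a tree $u$ and let $\phi(t)=\mathbf 1\{\mathcal Rt=u\}$. Then
$$Q\phi(t)-\phi(t)=\mathbf 1_V(t)\,\big(Q(\mathcal Rt,u)-\phi(t)\big).\tag{7}$$
There are three cases to check.

- For $t=\bullet$, both sides vanish.
- For $t=(\bullet,t')$ with $t'\ne\bullet$, both sides vanish because $\mathcal Rt=\mathcal Rt'$.
- For $t\in V$, the principal subtrees of $\mathcal Rt$ are the nonempty prunings of those of $t$.

Integrating (7) against $\mu$ proves the claim.

Prune invariance gives $\Pi\mu\le\mu/2$. Also $\Pi\mu\ne0$: every tree other than $\bullet$ contains $(\bullet,\bullet)$ at some depth, so stationarity gives $\mu((\bullet,\bullet))>0$. Thus $\mu$ is the sum of the nonzero $Q$-invariant measures $\Pi\mu$ and $\mu-\Pi\mu$. By ergodicity, $\Pi\mu=\mu/(2c)$ for some $c\ge1$. Hence
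$$\Pi^n\mu=(2c)^{-n}\mu.\tag{8}$$

Let $\beta_j$ be the probability that the root is terminal of order $j$, and $\beta_{ij}$ the probability that it is an $(i,j)$-junction. For $n<j$, a root of order $j$ survives $n$ prunings exactly when it is terminal or an $(i,j)$-junction with $i>n$. Evaluating (8) on the trees of order $j-n$ gives
$$\beta_j+\sum_{n<i<j}\beta_{ij}=2^{-j}c^{-n}\qquad(0\le n<j).$$
Thus $\beta_j=2^{-j}c^{1-j}$ and
$$\beta_{ij}=2^{-j}(c-1)c^{-i}=(c-1)c^{j-i-1}\beta_j.$$
By stationarity, these are the expected counts at every depth. ∎

**Remark.** The critical Tokunaga process $\mu$ of [KZ18] is itself ergodic, so part (b) applies to it. To see this, let $\nu\le C\mu$ be a stationary law and fix $t$ of order $k$. Let $Z_s(t)$ count the copies of $t$ rooted at depth $s$, and let $Z_{s,k}$ count the order-$k$ vertices there. Under $\mu$, given $Z_{s,k}$, the variable $Z_s(t)$ is binomial with success probability $\mu_k(t)$. Writing $\pi'$ for the order law of $\nu$, we get
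$$|\nu(t)-\pi_k'\mu_k(t)|\le C\,E_\mu|Z_s(t)-\mu_k(t)Z_{s,k}|\le C\,E_\mu\sqrt{Z_{s,k}}\le C\sqrt{\pi_k\,\mu(Z_{s,k}>0)}.$$
The right side tends to $0$ as $s\to\infty$, because trees are finite. So $\nu=\sum_k\pi'_k\mu_k$. By stationarity, both $\pi_k/S_{k-1}$ and $(\pi_k+\pi'_k)/S_{k-1}$ solve (6). Lemma 4 makes them proportional, so $\nu=\mu$.
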